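\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,tikz-cd,fullpage,hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Glob}{\operatorname{Glob}}
\newcommand{\Un}{\operatorname{Un}}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\laxlimdag}{\operatorname*{laxlim^\dagger}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Glo}{\mathrm{Glo}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spgl}{\mathrm{Sp}_{\bullet\text{-}\mathrm{gl}}}
\newcommand{\PR}[2]{\mathsf{Pr}^{#2}_{#1}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
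\newcommand{\CE}{\mathcal{E}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title{Globalizing global $\infty$-categories via right adjoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Linskens' theorem that partially lax limits compute the
relative cocompletion of a partially presentable parametrized $\infty$-category,
for an arbitrary orbital pair. After passing to right adjoints, the theorem
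becomes the restriction of a formal adjunction which involves no colimits at all.
A single description of cartesian edges shows both that the partially lax limits
are presentable in the parametrized sense and that this adjunction restricts. We
then recover the description of $G$-global spectra as a partially lax limit.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An object of global homotopy theory is meant to carry actions of all groups in
some family at once. For the category\footnote{`Category' always means
$\infty$-category.} of global spectra \cite{Sch18}, Linskens, Nardin and Pol
\cite{LNP} turned this slogan into a theorem. A global spectrum amounts to a
$G$-spectrum $X_G$ for each $G$, together with coherent maps
$\alpha^*X_G\to X_H$ for all homomorphisms $\alpha\colon H\to G$, which are
invertible when $\alpha$ is injective. In other words, global spectra form a
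\emph{partially lax limit} of the categories $\Sp_G$. For finite groups, Linskens
\cite{Lin24} explained this formula by showing that it computes a free
cocompletion. The purpose of this article is to simplify the proof of that result.

Let $\Glo$ be the $(2,1)$-category of finite connected groupoids and
$\Orb\subset\Glo$ the wide subcategory of faithful functors. A \emph{global
category} is a functor $\CC\colon\Glo^{\op}\to\Cat$. Suppose that $\CC$ takes
values in presentable categories and left adjoints. It is \emph{equivariantly
presentable} if the restrictions along maps in $\Orb$ have left adjoints
satisfying base change, and \emph{globally presentable} if all restrictions do.
The \emph{globalization} of $\CC$ is given by
\[
\Glob(\CC)_G=\laxlimdag_{(\Glo_{/\bB G})^{\op}}\CC,
\]
where the limit is strict on the faithful functors and lax elsewhere. These
notions make sense for any orbital pair $(T,S)$ in place of $(\Glo,\Orb)$. They
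then yield categories $\PR{T}{S}$ and $\PR{T}{\LL}$ of $S$-presentable and
$T$-presentable $T$-categories, and a construction $\CP^T_S$ generalizing $\Glob$.

\begin{introthm}[Linskens]\label{thm:A}
For every orbital pair $(T,S)$, the construction $\CP^T_S$ restricts to a functor
$\PR{T}{S}\to\PR{T}{\LL}$ which is left adjoint to the forgetful functor. In
particular, $\Glob(\CC)$ is the free globally presentable global category on an
equivariantly presentable global category $\CC$.
\end{introthm}

The main application concerns the global category $\Sp_\bullet$ of genuine
equivariant spectra, and the global category $\Spgl$ whose value at $\bB G$ is
Lenz's category of $G$-global spectra \cite{Lenz}.

\begin{introthm}[Linskens]\label{thm:B}
The global categories $\Spgl$ and $\Glob(\Sp_\bullet)$ are equivalent.
\end{introthm}

\begin{introcor}\label{cor:C}
For each finite group $G$ we have
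$\Sp_{G\text{-}\mathrm{gl}}\simeq\laxlimdag_{(\Glo_{/\bB G})^{\op}}\Sp_\bullet$.
\end{introcor}

\subsection{The method}
Theorem~\ref{thm:A} is about functors out of a limit, whereas it is the functors
into a limit that are easy to describe. We therefore replace every cocontinuous
functor by its right adjoint. Write $\CP=\CP^T_S$. For formal reasons, a
$T$-functor $G\colon\CD\to\CP(\CC)$ is the same as a lax transformation
$R\colon\CD\to\CC$ which is strict on $S$, the two being related by
\[
G(d)(h)=R(h^*d).
\]
It remains to see that $G$ is a right adjoint exactly when $R$ is. This can be
read off from the formula, because limits in $\CP(\CC)$ are pointwise and so, in a
suitable sense, are the right adjoints $f_*$ of its restriction functors. The same
description of $f_*$ proves base change in $\CP(\CC)$.

\subsection{Earlier work}
The original proof \cite[Sections 3 and 4]{Lin24} develops a calculus of
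adjunctions between partially lax limits, constructs a counit, and checks the
triangle identities by computing the iterate $\CP\CP(\CC)$. Our argument needs
neither that counit nor the iterate, and one proposition takes the place of the
calculus. For Theorem~\ref{thm:B} we also dispense with the theory of marked
finality and with the diagram chase for norm maps which is left to the reader in
\cite[Section 5]{Lin24}. The formulas for $f_*$ and $p_!$ below do appear in
\cite{Lin24}, and so does the final comparison of universal properties. We reprove
everything that we take from there.

The correspondence between $G$ and $R$ is a special case of a theorem of Abell\'an
\cite[Theorem 4]{Abe23}; see also \cite{AHM26}. Lenz, Linskens and P\"utzst\"uck
record it for parametrized categories in \cite[Theorem 6.8]{LLP}, with a proof
that uses the triangle identities of \cite{Lin24}. We include an independent
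proof by the adjoint functor theorem, an approach that Blom also takes in
\cite{Blom}. What is new here, as far as we know, is that Theorem~\ref{thm:A}
follows from this correspondence by passing to right adjoints.

Theorem~\ref{thm:A} is proved from general category theory alone. For
Theorem~\ref{thm:B} we use, as \cite{Lin24} does, the universal properties of the
point-set models $\Sp_\bullet$ and $\Spgl$ due to Cnossen, Lenz and Linskens. We
do not discuss the applications to representation stability in
\cite[Section 6]{Lin24}, which have been extended to compact Lie groups by Brink
and Lenz \cite{BL26}.

\subsection*{Organization}
Section~\ref{sec:pres} rephrases partial presentability in terms of fibrations,
and Section~\ref{sec:lax} contains the formal properties of $\CP$. We prove
Theorem~\ref{thm:A} in Section~\ref{sec:free}, and Theorem~\ref{thm:B} and
Corollary~\ref{cor:C} in Section~\ref{sec:stable}.

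\section{Partial presentability}\label{sec:pres}

In this section we fix definitions and translate them into statements about
cartesian and cocartesian edges. We write $\Cat$ for the category of large
categories, which is presentable relative to the next universe.

Let $T$ be a small category and $\bbF=\bbF_T$ its finite coproduct completion. A
wide subcategory $S\subset T$ determines the wide subcategory
$\bbF_S\subset\bbF$ of maps whose components lie in $S$. We call these maps
\emph{marked}. Throughout, $(T,S)$ is an \emph{orbital pair}: $\bbF$ has
pullbacks, and marked maps are stable under pullback. Then $(T,T)$ is also an
orbital pair. A \emph{$T$-category} is a functor $\CC\colon T^{\op}\to\Cat$, which
we identify with its finite product preserving extension to $\bbF^{\op}$. We write
$\CC_X$ and $f^*$ for its values on objects and maps. Natural transformations are
called \emph{$T$-functors}, and the resulting category is $\Cat_T$.

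\begin{definition}[\cite{CLLb}, \cite{Lin24}]\label{def:pres}
A $T$-category $\CC$ is \emph{$S$-presentable} if the following hold.
\begin{enumerate}
\item Each $\CC_X$ is presentable and each $f^*$ has a right adjoint $f_*$.
\item If $g$ is marked, then $g^*$ has a left adjoint $g_!$.
\item For each pullback square in $\bbF$ as on the left of \eqref{eq:squares}
with $g$ marked, the Beck--Chevalley map $g'_!f'^*\to f^*g_!$ is invertible.
\end{enumerate}
A $T$-functor $F$ between $S$-presentable $T$-categories is
\emph{$S$-cocontinuous} if each $F_X$ is a left adjoint and the Beck--Chevalley
map $g_!F\to Fg_!$ is invertible for all marked $g$. This defines a subcategory
$\PR{T}{S}\subset\Cat_T$. We put $\PR{T}{\LL}=\PR{T}{T}$.
\end{definition}

\begin{equation}\label{eq:squares}
\begin{tikzcd}
Y & X \arrow[l,"f"'] && y \arrow[r,"a"] \arrow[d,"b"'] & x \arrow[d,"b'"] \\
Y' \arrow[u,"g"] & X' \arrow[l,"f'"] \arrow[u,"g'"'] && y' \arrow[r,"a'"'] & x'
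\end{tikzcd}
\end{equation}

Let $\Un(\CC)\to\bbF^{\op}$ be the cocartesian unstraightening of $\CC$. An edge
\emph{over $f\colon X\to Y$} runs from some $y\in\CC_Y$ to some $x\in\CC_X$. It
amounts to a map $f^*y\to x$, and is cocartesian when this map is invertible.
Under condition (1), $\Un(\CC)$ is also a cartesian fibration, and the edge is
cartesian when the transpose $y\to f_*x$ is invertible. A functor
$\Un(\CD)\to\Un(\CC)$ over $\bbF^{\op}$ will be called \emph{marked} if it
preserves cocartesian edges over marked maps.

\begin{lemma}\label{lem:bc}
Let $\CC$ satisfy \textup{(1)} and \textup{(2)}. Consider squares in $\Un(\CC)$ as
on the right of \eqref{eq:squares}, lying over a pullback with $g$ marked, in
which $a$ is cartesian and $b'$ is cocartesian.
\begin{enumerate}
\item[(i)] If \textup{(3)} holds, then $b$ is cocartesian if and only if $a'$ is
cartesian.
\item[(ii)] If $a'$ is cartesian whenever $b$ is cocartesian, then \textup{(3)}
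holds.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $y\simeq f_*x$ and $x'\simeq g'^*x$, so $b$ and $a'$ amount to maps
$g^*f_*x\to y'\to f'_*g'^*x$. Their composite is the Beck--Chevalley map
$g^*f_*\to f'_*g'^*$, which is obtained from the map in (3) by passing to right
adjoints. Both claims follow by two-out-of-three, since every $x\in\CC_X$ occurs
in such a square with $b$ cocartesian.
\end{proof}

A \emph{relative} adjunction is an adjunction in the $2$-category
$\Cat_{/\bbF^{\op}}$.

\begin{lemma}\label{lem:right}
Let $\CC$ and $\CD$ be $S$-presentable. Passing to relative right adjoints
identifies $\Hom_{\PR{T}{S}}(\CC,\CD)$ with the space of marked functors
$R\colon\Un(\CD)\to\Un(\CC)$ such that
\begin{enumerate}
\item[(a)] each $R_X\colon\CD_X\to\CC_X$ is a right adjoint, and
\item[(b)] $R$ preserves cartesian edges.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Proposition 7.3.2.6]{HA}, a functor between cartesian fibrations over a
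common base is a relative right adjoint exactly when it satisfies (a) and (b).
Dually, the relative left adjoints $\Un(\CC)\to\Un(\CD)$ are the unstraightenings
of those $T$-functors $F$ for which each $F_X$ is a left adjoint. By uniqueness of
adjoints the two spaces are equivalent. If $F\dashv R$, then $R$ sends a
cocartesian edge $d\to g^*d$ to the edge given by the Beck--Chevalley map
$g^*Rd\to Rg^*d$. For marked $g$ this map is obtained from $g_!F\to Fg_!$ by
passing to right adjoints. So $R$ is marked if and only if $F$ is
$S$-cocontinuous.
\end{proof}

\section{Partially lax limits}\label{sec:lax}

We now define $\CP$ and describe the functors into it. For $X\in\bbF$ let
$\CI_X=(\bbF_{/X})^{\op}$, with projection $\pi_X\colon\CI_X\to\bbF^{\op}$. An
edge of $\CI_X$ is marked if its image is.

\begin{definition}[\cite{Lin24}]
Let $\CC$ be a $T$-category. Write $\CL(\CC)_X$ for the category of
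\emph{sections}, that is, of functors $s\colon\CI_X\to\Un(\CC)$ over
$\bbF^{\op}$. A section is \emph{marked} if it sends marked edges to cocartesian
edges. The marked sections form the partially lax limit
\[
\CP(\CC)_X=\CP^T_S(\CC)_X=\laxlimdag_{\CI_X}\CC\ \subset\ \CL(\CC)_X.
\]
A map $f\colon X\to Y$ acts by restriction along the induced functor
$\CI_X\to\CI_Y$. A $T$-functor, or more generally a marked functor $R$, induces a
transformation $\CP(R)$ by postcomposition. We write $s(h)$ or $s(Z)$ for the
value of $s$ at $h\colon Z\to X$.
\end{definition}

The first lemma matches this definition with the one in the introduction.

\begin{lemma}\label{lem:orbits}
Restriction gives an equivalence
$\CP(\CC)_X\simeq\laxlimdag_{(T_{/X})^{\op}}\CC$. In particular $\CP(\CC)$ is a
$T$-category.
\end{lemma}

\begin{proof}
Let $Z=\coprod Z_i$ lie over $X$, with $Z_i\in T$. Since
$T_{/Z}=\coprod T_{/Z_i}$, the value at $Z$ of a relative right Kan extension from
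$(T_{/X})^{\op}$ is the relative product of the values at the $Z_i$. Since
$\CC_Z\simeq\prod\CC_{Z_i}$, this relative product exists and is characterized by
having cocartesian legs. By \cite[Proposition 4.3.2.15]{HTT}, sections on
$(T_{/X})^{\op}$ are thus equivalent to sections $s$ on $\CI_X$ for which all
edges $s(Z)\to s(Z_i)$ are cocartesian. Marked sections have this property. Such
an $s$ is marked if and only if its restriction is, as one checks on each
component. The last claim holds because $X\mapsto T_{/X}$ preserves finite
coproducts.
\end{proof}

\begin{proposition}[cf.~{\cite[Theorem 4]{Abe23}}]\label{prop:cofree}
There is a $T$-functor $I\colon\CC\to\CP(\CC)$, natural in $\CC$, which sends $c$
to the cocartesian section $h\mapsto h^*c$, and a marked functor
$\ev\colon\Un(\CP(\CC))\to\Un(\CC)$ with $\ev(s)=s(\id)$ and
$\ev\circ\Un(I)\simeq\id$. For each $T$-category $\CD$, the assignments
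\[
G\mapsto\ev\circ\Un(G)\qquad\text{and}\qquad R\mapsto\CP(R)\circ I
\]
are inverse equivalences between $\Hom_{\Cat_T}(\CD,\CP(\CC))$ and the space of
marked functors $\Un(\CD)\to\Un(\CC)$.
\end{proposition}

\begin{proof}
The total category of a cocartesian fibration is the oplax colimit of its
straightening \cite[Theorem 7.4]{GHN}. Hence
$\Un\colon\Fun(\bbF^{\op},\Cat)\to\Cat_{/\bbF^{\op}}$ preserves colimits, and so
has a right adjoint $\Lambda$. For a category $K$ we have
$\Un(K\times\Hom(-,X))\simeq K\times\CI_X$, so the Yoneda lemma gives
\[
\Hom(K,\Lambda(\CE)_X)\simeq\Hom_{/\bbF^{\op}}(K\times\CI_X,\CE),
\]
naturally in $K$, $X$ and $\CE$. Thus $\Lambda(\Un(\CC))\simeq\CL(\CC)$. The unit
$I$ sends $d\in\CD_X$ to the unstraightening of the map $\Hom(-,X)\to\CD$
classifying $d$, which is the stated cocartesian section. The transpose of a
functor $R\colon\Un(\CD)\to\Un(\CC)$ is $d\mapsto R\circ I(d)$. Every cocartesian
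edge of $\Un(\CD)$ occurs in some $I(d)$, so this transpose lands in $\CP(\CC)$
exactly when $R$ is marked. Let $\ev$ be the restriction of the counit. Taking
$G=\id$ shows that $\ev$ is marked and that $s\simeq\ev\circ I(s)$, whence
$\ev(s)\simeq s(\id)$. Taking $R=\id$ gives $\ev\circ\Un(I)\simeq\id$.
\end{proof}

\begin{lemma}\label{lem:pointwise}
If $\CC$ is $S$-presentable, then each $\CP(\CC)_X$ is presentable, with limits
and colimits computed pointwise. Consequently all restriction functors of
$\CP(\CC)$ have both adjoints.
\end{lemma}

\begin{proof}
The category $\CL(\CC)_X$ of sections of a presentable fibration is presentable,
with pointwise limits and colimits \cite[Propositions 5.5.3.17 and 5.1.2.2]{HTT}.
Sending $s$ to its structure maps $g^*s(Z)\to s(Z')$, for all marked
$g\colon Z'\to Z$ over $X$, defines a functor $\CL(\CC)_X\to\prod_g\Ar(\CC_{Z'})$.
It preserves limits and colimits because each such $g^*$ does, and $\CP(\CC)_X$ is
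the preimage of the equivalences. So $\CP(\CC)_X$ is closed under limits and
colimits, and is presentable as a pullback of presentable categories along left
adjoints \cite[Proposition 5.5.3.13]{HTT}. The last claim follows from the adjoint
functor theorem.
\end{proof}

\section{The universal property of globalization}\label{sec:free}

Fix an $S$-presentable $T$-category $\CC$. In this section we identify the
cartesian edges of $\Un(\CP(\CC))$ and deduce Theorem~\ref{thm:A}.

\begin{notation}\label{not:uv}
Given $f\colon X\to Y$, let $u\colon\CI_X\to\CI_Y$ be postcomposition with $f$,
so that $f^*t=tu$. Let $v\colon\CI_Y\to\CI_X$ be the pullback functor
$Z\mapsto Z_X=Z\times_YX$, which preserves marked edges. Then $v\dashv u$. The
unit $\eta$ is given by the projections $\pr\colon Z_X\to Z$, and the counit
$\epsilon$ by the graphs $W\to W\times_YX$.

An edge $\phi\colon t\to s$ of $\Un(\CP(\CC))$ over $f$ is a map of sections
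$tu\to s$. For each $Z\to Y$ it determines an edge of $\Un(\CC)$ over $\pr$,
namely
\[
\phi_Z\colon t(Z)\longrightarrow t(Z_X)\longrightarrow s(Z_X).
\]
\end{notation}

\begin{proposition}\label{prop:cart}
The edge $\phi$ is cartesian if and only if every $\phi_Z$ is cartesian.
\end{proposition}

\begin{proof}
For any category $\CE$, precomposition turns $v\dashv u$ into an adjunction
\begin{equation}\label{eq:adj}
(-)u\colon\Fun(\CI_Y,\CE)\rightleftarrows\Fun(\CI_X,\CE)\colon(-)v,
\end{equation}
which is natural in $\CE$. Applying this to $\Un(\CC)\to\bbF^{\op}$, we see that
$\phi\mapsto(\phi_Z)_Z$ identifies maps of sections $tu\to s$ with transformations
$t\to sv$ lying over $\pi_Y\eta$, naturally in $t\in\CL(\CC)_Y$.

Postcomposition with a cartesian fibration is a cartesian fibration, whose
cartesian edges are the pointwise cartesian ones \cite[Proposition 3.1.2.1]{HTT}.
So $\pi_Y\eta$ has a pointwise cartesian lift $t_0\to sv$, and $t_0$ represents
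$t\mapsto\Hom(tu,s)$ on $\CL(\CC)_Y$. For a marked map $Z'\to Z$ over $Y$,
consider the square
\[
\begin{tikzcd}
t_0(Z) \arrow[r] \arrow[d] & s(Z_X) \arrow[d] \\
t_0(Z') \arrow[r] & s(Z'_X).
\end{tikzcd}
\]
Its rows are cartesian, and its right column is cocartesian because $s$ is marked.
By Lemma~\ref{lem:bc}(i) its left column is cocartesian. Hence $t_0$ is marked,
and so $t_0\simeq f_*s$. Both conditions in the statement now say that the map
$t\to t_0$ induced by $\phi$ is invertible.
\end{proof}

\begin{corollary}\label{cor:pres}
The $T$-category $\CP(\CC)$ is $T$-presentable.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:pointwise} only base change remains, and we check it using
Lemma~\ref{lem:bc}(ii) for the pair $(T,T)$. Take any pullback as in
\eqref{eq:squares} and a cartesian edge $\phi\colon t\to s$ over $f$. The induced
edge $\phi'\colon g^*t\to g'^*s$ over $f'$ is the restriction of $\phi$. Since
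$Z\times_{Y'}X'\simeq Z\times_YX$, we have $\phi'_Z\simeq\phi_Z$ for each
$Z\to Y'$. So $\phi'$ is cartesian by Proposition~\ref{prop:cart}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $F$ be a morphism of $\PR{T}{S}$. Its relative right adjoint $R$ is marked, so
postcomposition gives an adjunction $\CP(F)\dashv\CP(R)$ of $T$-functors. By
Lemma~\ref{lem:right} for $(T,T)$, the $T$-functor $\CP(F)$ is $T$-cocontinuous.
Together with Corollary~\ref{cor:pres}, this shows that $\CP$ restricts to
$\PR{T}{S}\to\PR{T}{\LL}$.

We will show that $I$ is a unit. The object $\id_X$ is initial in $\CI_X$, so the
cocartesian section $I(c)$ is the relative left Kan extension of its value $c$
there. Hence $\ev$ induces equivalences $\Hom(I(c),s)\simeq\Hom(c,\ev(s))$ in each
fiber \cite[Proposition 4.3.2.17]{HTT}. The same then holds for the spaces of
edges over any map, since $\Un(I)$ preserves cocartesian edges. Thus $\ev$ is the
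relative right adjoint of $\Un(I)$. As $\ev$ is marked, $I$ is $S$-cocontinuous.

Now let $\CD$ be $T$-presentable. Under Lemma~\ref{lem:right}, for $(T,T)$ and for
$(T,S)$, the map
\[
-\circ I\colon\Hom_{\PR{T}{\LL}}(\CP(\CC),\CD)\longrightarrow
\Hom_{\PR{T}{S}}(\CC,\CD)
\]
becomes the map $G\mapsto R=\ev\circ\Un(G)$, from $T$-functors
$G\colon\CD\to\CP(\CC)$ satisfying (a) and (b) to marked functors satisfying (a)
and (b). Without these two conditions it is an equivalence, by
Proposition~\ref{prop:cofree}. So it suffices to show that each condition holds
for $G$ if and only if it holds for $R$. Recall that $G\simeq\CP(R)\circ I$.

\emph{Condition \textup{(a)}.} A functor between presentable categories is a right
adjoint if and only if it is accessible and preserves limits. By
Lemma~\ref{lem:pointwise}, both properties of $G_X$ can be tested after evaluating
at each of the small set of maps $h\colon Z\to X$, where $G_X$ becomes
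$R_Z\circ h^*$. The functor $h^*$ preserves limits and colimits because $\CD$ is
$T$-presentable. So (a) for $R$ implies (a) for $G$. For the converse take
$h=\id$.

\emph{Condition \textup{(b)}.} Let $e\colon d\to d'$ be a cartesian edge of
$\Un(\CD)$ over $f\colon X\to Y$. For each $Z\to Y$ we have
$G(e)_Z\simeq R(I(e)_Z)$. The edges $e=I(e)_Y$ and $I(e)_Z$ are the rows of a
square as in \eqref{eq:squares} with cocartesian columns. Since $\CD$ is
$T$-presentable, $I(e)_Z$ is cartesian by Lemma~\ref{lem:bc}(i). So (b) for $R$
implies (b) for $G$, by Proposition~\ref{prop:cart}. For the converse take $Z=Y$.
\end{proof}

\section{Globalization and stability}\label{sec:stable}

To obtain Theorem~\ref{thm:B} we show that $\CP$ preserves equivariant stability.
The reason is that norm maps, like everything else so far, are computed pointwise.

\subsection{Recollection}
Let $P\subset S$ be an \emph{atomic orbital} subcategory: $(T,P)$ is an orbital
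pair, and any map in $P$ with a section in $T$ is invertible. The main example is
$\Orb\subset\Glo$. For $p\colon X\to Y$ in $\bbF_P$, the diagonal
$\Delta\colon X\to X\times_YX$ is a section of a map in $\bbF_P$. It is therefore
a summand inclusion, and in particular lies in $\bbF_P$.

Let $\CC$ be $S$-presentable with pointed fibers. Then $\Delta_!$ and $\Delta_*$
are both extension by zero, and the inverse of the unit $\id\to\Delta^*\Delta_!$
transposes to an equivalence $\Delta_!\to\Delta_*$. The \emph{norm}
$\Nm_p\colon p_!\to p_*$ is the transpose of
\begin{equation}\label{eq:norm}
p^*p_!\xleftarrow{\ \sim\ }\pr_{1!}\pr_2^*\longrightarrow
\pr_{1!}\Delta_*\Delta^*\pr_2^*\xleftarrow{\ \sim\ }
\pr_{1!}\Delta_!\Delta^*\pr_2^*\simeq\id.
\end{equation}
Following \cite[Section 4]{CLLa}, we call $\CC$ \emph{$P$-semiadditive} if $\Nm_p$
is invertible for all $p$ in $\bbF_P$, and \emph{$P$-stable} if in addition its
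fibers are stable. For $\Orb\subset\Glo$ we say \emph{equivariantly stable}.

\begin{theorem}[{\cite[Theorem 7.3.2]{CLLa}, \cite[Theorem 9.4]{CLLb}}]
\label{thm:CLL}
The global categories $\Spgl\in\PR{\Glo}{\LL}$ and $\Sp_\bullet\in\PR{\Glo}{\Orb}$
are equivariantly stable. For equivariantly stable $\CD\in\PR{\Glo}{\LL}$ and
$\CD'\in\PR{\Glo}{\Orb}$, evaluation at the sphere spectra gives equivalences
\[
\Hom_{\PR{\Glo}{\LL}}(\Spgl,\CD)\simeq\core(\CD_{\bB e}),\qquad
\Hom_{\PR{\Glo}{\Orb}}(\Sp_\bullet,\CD')\simeq\core(\CD'_{\bB e}).
\]
\end{theorem}

\subsection{Norms in partially lax limits}
Since $\ev$ is marked, it commutes with restriction along marked maps. By
Proposition~\ref{prop:cart} it commutes with the right adjoints as well. We need
the analogue for left adjoints.

\begin{lemma}\label{lem:shriek}
Let $\CC$ be $S$-presentable, and suppose that $p\colon X\to Y$ and its diagonal
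are marked. Then the Beck--Chevalley map $p_!\circ\ev\to\ev\circ p_!$ is
invertible.
\end{lemma}

\begin{proof}
We use Notation~\ref{not:uv} for $f=p$. The components of $\eta$ and $\epsilon$
are pullbacks of $p$ and of its diagonal, so they are marked. The functors
$\pr^*\colon\CC_Z\to\CC_{Z_X}$ form a transformation $\underline p^*$ of diagrams
on $\CI_Y$. Their left adjoints satisfy base change, and so assemble into a
transformation $\underline p_!$ left adjoint to $\underline p^*$
\cite[Proposition 3.2.9 and Corollary 3.2.11]{MW21}. For $s\in\CP(\CC)_X$ and
$t\in\CP(\CC)_Y$ we claim that there are natural equivalences between spaces of
maps of sections
\[
\Hom(s,tu)\xrightarrow{\ \sim\ }\Hom(sv,tuv)\simeq\Hom(sv,\underline p^*t)
\simeq\Hom(\underline p_!(sv),t).
\]
Under the adjunction \eqref{eq:adj}, the first map is precomposition with
$s\epsilon\colon svu\to s$. This transformation is pointwise cocartesian, so the
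map is invertible. The second equivalence holds because $t\eta\colon t\to tuv$ is
pointwise cocartesian, and the third is the adjunction
$\underline p_!\dashv\underline p^*$.

The section $\underline p_!(sv)$ is marked, so it is $p_!s$. On evaluating at
$\id_Y$, the chain above turns into the adjunction equivalence
$\Hom(s(X),p^*t(Y))\simeq\Hom(p_!s(X),t(Y))$ of $\CC$. Thus $\ev$ takes the unit
$s\to p^*p_!s$ to a unit, which is the claim.
\end{proof}

\begin{proposition}\label{prop:stable}
If an $S$-presentable $T$-category $\CC$ is $P$-semiadditive or $P$-stable, then
so is $\CP(\CC)$.
\end{proposition}

\begin{proof}
Pointedness and stability of the fibers are inherited, by
Lemma~\ref{lem:pointwise}. Let $p\colon X\to Y$ lie in $\bbF_P$. By
\eqref{eq:norm}, $\Nm_p$ is built from the units and counits of the adjunctions
along $p$, $\pr_1$, $\pr_2$ and $\Delta$ by pasting and inverting. Beck--Chevalley
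maps intertwine units and counits. Hence norms are preserved by any family of
functors which commutes coherently with these four restrictions, and for which the
Beck--Chevalley maps of their left and right adjoints are invertible (compare
\cite[Section 3.2]{CSY}).

This applies to base change along any $h\colon Z\to Y$ in $\CP(\CC)$, by
Corollary~\ref{cor:pres}. It also applies to $\ev$, by Proposition~\ref{prop:cart}
and Lemma~\ref{lem:shriek}, since the four maps and their diagonals lie in
$\bbF_P$. As $t(h)\simeq\ev(h^*t)$, the value of $\Nm_p\colon p_!s\to p_*s$ at $h$
is therefore the norm $\pr_!s(Z_X)\to\pr_*s(Z_X)$ of $\CC$. This is invertible by
assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} and Corollary~\ref{cor:C}]
The global category $\Glob(\Sp_\bullet)$ is globally presentable by
Corollary~\ref{cor:pres} and equivariantly stable by
Proposition~\ref{prop:stable}. For any $\CD$ with these two properties,
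Theorems~\ref{thm:A} and~\ref{thm:CLL} give natural equivalences
\[
\Hom_{\PR{\Glo}{\LL}}(\Glob(\Sp_\bullet),\CD)
\simeq\Hom_{\PR{\Glo}{\Orb}}(\Sp_\bullet,\CD)
\simeq\core(\CD_{\bB e})
\simeq\Hom_{\PR{\Glo}{\LL}}(\Spgl,\CD).
\]
The Yoneda lemma yields Theorem~\ref{thm:B}. Evaluating at $\bB G$ and applying
Lemma~\ref{lem:orbits} yields Corollary~\ref{cor:C}.
\end{proof}

\end{document}
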